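# The four-thirds law for the optimal input of the binomial channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the capacity-achieving input of the binomial channel with $n$ trials has $\big(\tfrac38(3\pi^2/4)^{1/3}+o(1)\big)n^{2/3}$ mass points, and we find their limiting distribution. The best previous bounds were of order $\sqrt{n\log\log n}$ and $n$. The same law, expressed through the Fisher length of the input interval, holds for restricted inputs and for the peak-limited Poisson channel.

## 1. Introduction

The binomial channel has input $x\in[x_-,x_+]\subset[0,1]$ and output $\mathrm{Bin}(n,x)$. Its capacity-achieving input is also the least favourable prior for universal coding of $n$ coin tosses. This input has finitely many atoms, and we write $N^*$ for their number.

**Previous results.**

* For the full interval $[0,1]$, Favano, Baniasadi, Zieder, Barletta and Dytso [1] proved $c\sqrt{n\log\log n}\le N^*\le n/2+O(1)$. They record $n^{3/4}$ as a conjectured order.
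* Following numerical work [2], Abbott and Machta [3] conjectured that $N^*$ grows like the $4/3$ power of the Fisher length, whatever the channel. Here this means $n^{2/3}$.
* For the Poisson channel with peak constraint $A$, the bounds in [4, 5] are of order $\sqrt A$ and $A$.
* The Gaussian case was settled recently. A lower bound of order $A^{4/3}$ is proved in [6], through flatness of the output and deconvolution. The exact asymptotics are due to Li [7], using heat flow, and independently to [8]. We use no result from these three papers.

The Fisher length of the input interval is
$$L=\int_{x_-}^{x_+}\sqrt{\frac{n}{x(1-x)}}\,dx .$$

**Theorem.** *Let $(n,x_-,x_+)$ run through a sequence with $L\to\infty$. Assume that $x_-+x_+=1$ or that $n(1-x_+)\to\infty$. Then*
$$N^*=(c_*+o(1))\,L^{4/3},\qquad c_*=\frac3{8\pi}\Big(\frac{3\pi}4\Big)^{1/3}.$$
*More precisely, let $r_iL$ be the Fisher distance from $x_-$ to the $i$-th atom. Then, weakly on $[0,1]$,*
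$$L^{-4/3}\sum_i\delta_{r_i}\longrightarrow\frac1{2\pi}\Big(\frac{3\pi}2\min(r,1-r)\Big)^{1/3}dr .$$

On $[0,1]$ we have $L=\pi\sqrt n$, so $N^*\sim0.7308\ldots\,n^{2/3}$.

**Corollary.** *Consider the Poisson channel with peak $A$ and dark current $\lambda\ge0$, and put $L=2(\sqrt{A+\lambda}-\sqrt\lambda)$. Then $N^*\sim c_*L^{4/3}$ as $L\to\infty$.*

The recent preprint [9] studies support transitions for the Poisson channel. I have not seen its full text, and I make no priority claim for the Corollary relative to it.

**Method.** Yang and Combes [10], building on Clarke and Barron [11], analyse channels with many i.i.d. outputs through the fact that Jeffreys' prior nearly equalizes the divergence. They design constellations in the coordinate that makes this prior uniform. We work in that coordinate and correct the prior so that it equalizes up to an exponentially small error (§2).

An energy inequality then shows how fast the optimal output approaches the equalizing one, which forces many atoms (§3). A comparison with randomly shifted, slowly modulated lattices shows that it approaches no faster, which limits their number (§§4–5). The singular endpoints $0$ and $1$ need a separate argument (§6).

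The theorem covers the peak-limited one-bit receiver with $n$ antennas in [10]. There $L$ is $\sqrt n$ times the Jeffreys factor, so that factor also determines the asymptotic size of the exactly optimal constellation.

**Conventions and tools.** Constants $c,C>0$ do not depend on $n$ or $x_\pm$, and $L$ is large. We write $z=t+i\tau$. Discs in (T1) and (T2) have real centres, and $F$ is holomorphic.

* **(T1) Two constants.** Suppose $|F|\le M$ on a disc of radius $r$ and $|F|\le m\le M$ on its real diameter. Then $|F(z)|\le m(M/m)^{\min(C|\tau|/r,\,1-c)}$ on the concentric disc of radius $r/2$.
* **(T2) Jensen and Cartan** [12]. Suppose $|F|\le M$ on a disc of radius $4r$ and $|F|\ge m$ somewhere in the concentric disc of radius $r$. Then the smaller disc contains $O(\log(M/m))$ zeros. On each real interval of length $l$ in it, $\max|F|\ge m(m/M)^{C\log(4r/l)}$.
* **(T3) Compactness** [13, Thm. 4.1.9]. A sequence of subharmonic functions, locally bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic $S$. In the second case, the upper limit of the maxima over a compact set is at most the maximum of $S$ there.
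* **(T4) Variation diminishing** [14]. The binomial kernel does not increase the number of sign changes of a signed measure. If it preserves that number, it also preserves the first sign. Its use for counting mass points goes back to [15].

## 2. An equalizing prior

Put $x(t)=\sin^2(t/2\sqrt n)$ for $0\le t\le\ell:=\pi\sqrt n$. The input interval becomes $I=[t_-,t_+]$, of length $L$, and Jeffreys' prior becomes $dt$. Define
$$d(t)=\min(t-t_-,\,t_+-t),\qquad D(t)=\min(t,\,\ell-t),\qquad k_*(d)=(3\pi d/2)^{1/3}.$$
Then $D\ge d$ and $\sigma(t):=\sqrt{nx(1-x)}\asymp D(t)$. The *cone* is the set $|\tau|\le cD(t)$, for a small $c$.

Let $W_t(y)=\binom nyx^y(1-x)^{n-y}$ and $E_tf=\sum_yW_t(y)f(y)$. Define $s_y$ by $x(s_y)=y/n$.

Let $\psi$ be the digamma function, with $y\psi(y)=-1$ at $y=0$. Put
$$a(y)=\sqrt{2\pi e}\,\frac{e^{y\psi(y)-y}}{\Gamma(y+1)}=y^{-1/2}(1+O(1/y)),\qquad B(t)=\sum_{j>n}\frac{n\,(x^j+(1-x)^j)}{j(j-1)} .$$
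Note that $0\le B\le x^n+(1-x)^n$. The use of $y\psi(y)$ comes from Grassberger [16] and Cheraghchi and Ribeiro [17]. We need the additional fact that it arises from a positive prior.

**Lemma 1.** *There is a positive measure $\mu_0=\omega(t)dt$ on $(0,\ell)$ with output $q_0(y)=\sqrt n\,a(y)a(n-y)$, and*
$$E_t\log(W_t/q_0)=C_n+B(t)$$
*for a constant $C_n$. The density $\omega$ is holomorphic and bounded in the cone, and $\omega(t)\to1$ as $D(t)\to\infty$, uniformly in $n$.*

*Proof.* Let $j(r)=-\big(r/(e^r-1)\big)'>0$. For $y>-1$,
$$(\log a)'(y)=y\psi'(y+1)-1=-\int_0^\infty e^{-yr}j(r)\,dr .$$
By the Lévy–Khintchine formula, $a(y)=a(0)\,\mathbb Ee^{-yS}$ for a random variable $S\ge0$ with $\mathbb Ee^{S/2}<\infty$. Put $w(r)=a(0)\,\mathbb E\exp(S-r(e^S-1))$. Then
$$a(y)=\int_0^\infty\frac{e^{-r}r^y}{\Gamma(y+1)}\,w(r)\,dr .$$

For each $\delta>0$ we have $a((1+\delta)r)-O(e^{-c_\delta r})\le w(r)\le a(r-1)$. Hence $\tilde w(r)=\sqrt r\,w(r)$ tends to $1$ at infinity. It is bounded near $0$ because $\mathbb Ee^{S/2}<\infty$. Also $|w(r)|\le w(\operatorname{Re}r)$ for $\operatorname{Re} r>0$.

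Multiply the integrals for $a(y)$ and $a(n-y)$ and substitute $(r_1,r_2)=(Rx,R(1-x))$. This gives the stated output, also for complex $y$ with $0\le\operatorname{Re}y\le n$, with
$$\omega=\mathbb E[\tilde w(Rx)\,\tilde w(R(1-x))],\qquad R\sim\mathrm{Gamma}(n+1).$$
The properties of $\omega$ follow.

Finally, if $Y'\sim\mathrm{Bin}(n-1,x)$, then $\mathbb E\psi(Y'+1)=\psi(n)-\sum_{1\le j<n}(1-x)^j/j$. Therefore
$$E_t[y\psi(y)]=nx(\psi(n)+\log x)-\sum_{j>n}\frac{n(1-x)^j}{j(j-1)} .$$
Adding the same identity for $n-y$ completes the proof. ∎

### Kernel estimates

Let $q_J(y)=\int_0^\ell W_t(y)\,dt=\sqrt n\,a_J(y)a_J(n-y)$, where $a_J(y)=\Gamma(y+\frac12)/\Gamma(y+1)$. Stirling's formula gives
$$q_0(y)\asymp q_J(y)\asymp W_{s_y}(y)\asymp(1+\sigma(s_y))^{-1},\qquad q_J/q_0=1+O(D(s_y)^{-2}).\tag{1}$$
In particular, the sum of $q_0(y)$ over $s_y$ in a unit interval is bounded.

We have $W_t(y)=W_{s_y}(y)e^{-n\,\mathrm{KL}(y/n\|x)}$. The Bhattacharyya and $\chi^2$ bounds on this divergence give, for real $y\in[0,n]$,
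$$c\,e^{-C(1+|t-s_y|)^4}\le W_t(y)/q_0(y)\le Ce^{-(t-s_y)^2/4}.\tag{2}$$
The lower bound requires $D(t)\ge1$.

For complex $z$, put $\Lambda(\tau)=\cosh^n(\tau/\sqrt n)\le e^{\tau^2/2}$. Define $\tilde z\in[0,\ell]$ by $\cos(\tilde z/\sqrt n)=\cos(t/\sqrt n)/\cosh(\tau/\sqrt n)$. Since $|x|+|1-x|=\cosh(\tau/\sqrt n)$,
$$|W_z(y)|=\Lambda(\tau)\,W_{\tilde z}(y).\tag{3}$$
For $0\le t\le\ell$ we have $|\tilde z-t|\le|\tau|$. In the cone, $|\tilde z-t|\le C\tau^2/D(t)$, and $(\tilde z,\tau)$ are bi-Lipschitz coordinates.

Let $V(z)=c_n\cos^{2n}(z/2\sqrt n)$, where $c_n=4^n/\big(2\pi\sqrt n\binom{2n}n\big)=(4\pi)^{-1/2}+O(1/n)$. Since $\binom ny^2/q_J(y)=2c_n\binom{2n}{2y}$,
$$\sum_yW_z(y)W_{z'}(y)/q_J(y)=V(z-z')+V(z+z').\tag{4}$$
For $|t|\le\ell$ and $|\tau|\le\sqrt n$, we have $|V(z)|\le C\cosh^{2n}(\tau/2\sqrt n)\,e^{-ct^2}$.

Put $G(z,z')=\sum_yW_z(y)W_{z'}(y)/q_0(y)$. By (2) and (3),
$$|G(z,z')|\le C\Lambda(\tau)\Lambda(\tau')\,e^{-c(\tilde z-\tilde z')^2}.\tag{5}$$
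When $D(t)$ is large and $|z-t|,|z'-t|\le cD(t)$, we also have
$$G(z,z')=V(z-z')\,\big(1+O(D(t)^{-2})\big).\tag{6}$$

To prove (6), note that $\log(a_J/a)$ is the Laplace transform of the bounded integrable function $\big((1+e^{r/2})^{-1}-j(r)\big)/r$. So $a_J/a$ is the Laplace transform of a signed measure $\Pi$, equal to $\delta_0$ plus a bounded integrable density. Define $P$ by $P/(1-P)=\tan(z/2\sqrt n)\tan(z'/2\sqrt n)$. Summing as in (4),
$$\frac{G(z,z')}{V(z-z')}=\sum_\pm\iint\big((1-P)e^{-r'/2}\pm Pe^{-r/2}\big)^{2n}\,\Pi(dr)\,\Pi(dr').$$
Here $|P-x|\le\frac1{10}\min(x,1-x)$. With the minus sign, the base has modulus at most $1-\frac12\min(x,1-x)$. With the plus sign, it has modulus at most
$$1-\tfrac12\big[(1-x)(1-e^{-r'/2})+x(1-e^{-r/2})\big].$$
The atom at $(0,0)$ in the plus term contributes $1$. Everything else contributes $O(1/(n\min(x,1-x)))$, which proves (6).

### The optimality conditions

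Rescale the optimal input to a measure $\mu$ whose output $q$ satisfies $\max_{t\in I}E_t\log(W_t/q)=C_n$. Put
$$\nu=\mu-\mu_0,\qquad g=\log(q/q_0),\qquad h=(q-q_0)/q_J,$$
$$u(z)=E_zg-B(z),\qquad U(z)=E_zh .$$
The Kuhn–Tucker conditions for capacity say that
$$u\ge0\ \text{ on }I,\qquad u=0\ \text{ on }\operatorname{supp}\mu .\tag{7}$$
Interior atoms are therefore zeros of $u$ of order at least two.

**Lemma 2.** *Every unit interval has $\mu$-mass at most $C$. For $t\in I$, $\mu([t-C,t+C])\ge c$. Moreover,*
$$-C(1+\operatorname{dist}(s_y,I))^4\le g(y)\le C.$$

*Proof.* Let $t$ be an atom in a unit interval $J$. By (7) and Jensen's inequality,
$$1\ge E_tg\ge\log\mu(J)+\inf_{t'\in J\cap\operatorname{supp}\mu}E_t\log(W_{t'}/q_0).$$
If $D\ge1$ on $J$, the infimum is at least $-C$ by (2). For $J=[0,1]$, take $t$ to be the smallest atom. Then $W_t$ has bounded entropy and bounded $\chi^2$-divergence from each $W_{t'}$, so the same holds. The other end is symmetric. This proves the first claim, and $g\le C$ follows from (2).

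For $t\in I$, Jensen's inequality gives $\int G(t,t')\,d\mu(t')=E_te^g\ge1$. With (5), this proves the second claim. The lower bound on $g$ then follows from (2). ∎

By (4), $U=V*\nu$, where $\nu$ is extended evenly to the circle of length $2\ell$. Consequently
$$|U(z)|\le Ce^{\tau^2/4}\ \ (|\tau|\le\sqrt n),\qquad \frac{|U(z)|}{\Lambda(\tau)}\le\min\big(E_{\tilde z}|h|,\ Ce^{-c\min(\tau^2,n)}\big).\tag{8}$$

Conversely, $U$ controls $h$. Let $0<y<n$ and $\sigma=\sigma(s_y)$. Choose $z_\beta$ so that $x/(1-x)=e^{i\beta}y/(n-y)$ at $z_\beta$. Then $\tilde z_\beta=s_y$ and $\sqrt n\tanh(|\tau_\beta|/\sqrt n)=2\sigma|\sin(\beta/2)|$. Cauchy's coefficient formula, (1) and (3) give
$$|h(y)|\le C\sigma\int_{-\pi}^\pi\frac{|U(z_\beta)|}{\Lambda(\tau_\beta)}\,d\beta,\qquad|\tau_\beta|\ge c\sigma|\beta| .\tag{9}$$

## 3. The optimal output is very flat

**Lemma 3.** *We have $h(y)\to0$ as $d(s_y)\to\infty$, uniformly in the channel.*

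*Proof.* Fix $t_0$ and let $\mathcal E(R)=\sum_{|s_y-t_0|\le R}q_0g^2$. Suppose $d(t_0)\ge3R$. Take a $1/R$-Lipschitz cutoff $\phi\ge0$ that equals $1$ within distance $R$ of $t_0$ and vanishes beyond distance $2R$. By (7), $\int\phi u\,d\nu\le0$.

Expand $u$ and replace $\phi(t)$ by $\phi(s_y)$, using (2) and Lemma 2. Since $g\,(q-q_0)\asymp q_0g^2$ for $s_y\in I$, we obtain
$$\mathcal E(R)\le CR^{-1/2}\mathcal E(3R)^{1/2}+Ce^{-cR^2}.$$
Take $R=d(t_0)/10$ and apply this twice, starting from $\mathcal E(9R)\le CR$. We get $\mathcal E(R)\le CR^{-1/2}$, so $E_{t_0}|h|\to0$. Now use (8) and (9). ∎

Let $\kappa$ be large and $D(t_0)\ge\kappa^{2.6}$. For a large constant $C_0$, put
$$Q=\{|t-t_0|\le\kappa^{2.4},\ |\tau|\le C_0\kappa\},\qquad\Phi(z)=e^{-(z-t_0)^2/\kappa^{2.2}},\qquad dm=\frac{dt\,d\tau}{\cosh^{2n+2}(\tau/\sqrt n)} .$$
On $Q$ we have $\Lambda\sim e^{\tau^2/2}$ and $dm\asymp\Lambda^{-2}dt\,d\tau$. The next lemma is a local form of the Bergman reproducing formula on the sphere.

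**Lemma 4.** *If $F$ is holomorphic near $Q$ and $|F|\le e^{\kappa^2}\Lambda|\Phi|$, then*
$$\int_{Q\cap\mathbb R}F\,d\nu=c'\int_QF\,\overline U\,dm+O(e^{-2\kappa^2}),$$
*where $c'\asymp1$ is positive and does not depend on $F$.*

*Proof.* For real $t'$, put $\zeta=\tan((z-t')/2\sqrt n)$. With $dA$ denoting area,
$$V(\bar z-t')\,dm=4nc_n(1+\zeta^2)^n(1+|\zeta|^2)^{-2n-2}\,dA(\zeta).$$
Suppose $|t'-t_0|\le\kappa^{2.4}/2$. By the mean value property, the integral of $F(z)V(\bar z-t')\,dm$ over $|\zeta|\le C_0\kappa/(4\sqrt n)$ equals $F(t')/c'$. Since $|V(\bar z-t')|\le C\Lambda e^{-c|z-t'|^2}$, the rest of $Q$ contributes $O(e^{-3\kappa^2})$.

For the other $t'$ in a period centred at $t_0$, both the integral and $F(t')\mathbf 1_Q(t')$ are $O(\exp(\kappa^2-c(t'-t_0)^2/\kappa^{2.2}))$. Integrate against $d\nu(t')$. ∎

**Lemma 5.** *Fix $0<b<\pi$. For large $\kappa$, there is no $t_0=s_{y_0}$ such that $d(t_0)\ge\kappa^{2.6}$, $|h(y_0)|=e^{-\kappa^2/2}$, and*
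$$|h(y)|\le|h(y_0)|\,e^{b|s_y-t_0|/2\kappa}\quad\text{whenever }|s_y-t_0|\le\kappa^{2.5}.$$

*Proof.* Suppose there is, and measure $t$ from $t_0$. Put $m_0=e^{-\kappa^2/2}$ and $A(t)=m_0e^{b|t|/2\kappa}$. Choose $b'>b$ and $0<\delta<1$ with $(1+\delta)b'<\pi$.

In the given window, $g=h(1+O(\kappa^{-5}))$ by (1). So, on the double of $Q$, (2) and (3) give
$$|U|\le CA\Lambda,\qquad|u-U|+\kappa^{-1}|(u-U)'|\le C\kappa^{-5}A\Lambda .\tag{10}$$
Thus $|U|\le e^{o(\kappa^2)}$ at height $\kappa$, while $|U|\le Ce^{\kappa^2}$ up to height $2\kappa$ by (8). Apply the maximum principle on the long rectangle between these heights. In $Q$ it gives $\log|U|\le\kappa(|\tau|-\kappa)+o(\kappa^2)$ for $\kappa\le|\tau|\le2\kappa$. Together with (8), this yields
$$|U|/\Lambda\le m_0e^{-c\kappa^2}\quad\text{on }Q\cap\{|\tau|\ge(1+\delta)\kappa\}.\tag{11}$$

For constants $M$ and $H>2C_0$ to be chosen, put
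$$\phi(z)=\exp\big(-b'\sqrt{(z/\kappa)^2+H^2}\big)\,\Phi(z),\qquad F=\phi u+M(\phi'u)' .$$
By (7), $F$ vanishes at the atoms. Up to negligible boundary terms, $\int F\,d\mu_0=\int u\,(\phi\omega-M\phi'\omega')\,dt$. This is nonnegative, because $|\phi'/\phi|\le C\kappa^{0.2}$ and $|\omega'|\le C\kappa^{-2.6}$. Hence $\int F\,d\nu\le O(e^{-2\kappa^2})$.

Apply Lemma 4 and replace $u$ by $U$. By (10), this costs $O(\kappa^{-3}m_0^2)$. Next write $(\phi'U)'\,\overline U=\partial_z(\phi'|U|^2)$ and integrate by parts. The boundary terms are negligible by (11) and the decay of $\Phi$. We obtain
$$\int_Q\big(\operatorname{Re}\phi+M\hat\tau\operatorname{Im}\phi'\big)|U|^2\,dm\le C\kappa^{-3}m_0^2,\qquad\hat\tau=\frac{n+1}{\sqrt n}\tanh\frac\tau{\sqrt n}\sim\tau .$$

By (10) and (11), the parts of $Q$ with $|t|>\kappa^{1.05}$ or $|\tau|>(1+\delta)\kappa$ contribute $o(\kappa^{-3}m_0^2)$. On the rest, put $r=-\tau\phi'(t)/\phi(t)$. Then $|r|\le(1+\delta)b'+o(1)<\pi$, and the bracket equals
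$$\phi(t)\,\big(\cos r+Mr\sin r+O(M/H)+o(1)\big).$$
Choose $M$ large and then $H$ large, so that this is at least $c\,\phi(t)$.

It follows that $\int|U|^2dm\le C\kappa^{-3}m_0^2$ over $Q\cap\{|t|\le\kappa\}$. Apply the sub-mean inequality to $U(z)e^{i\tau_0z}$ on unit discs at height $\tau_0$, and use (11) at larger heights. This gives $|U|/\Lambda\le C\kappa^{-3/2}m_0$ on $Q\cap\{|t|\le1\}$. Now (8) and (9) give $m_0\le C\kappa^{-1/2}m_0+O(e^{-\kappa^2})$, which is false. ∎

**Proposition 6.** *As $d=d(s_y)\to\infty$, uniformly in the channel,*
$$|h(y)|\le\exp\big(-(\tfrac12-o(1))\,k_*(d)^2\big).$$

*Proof.* Fix a small $\delta>0$ and a large $\kappa_0$. By Lemma 3, there is $d_0\ge\kappa_0^3$ with $|h|\le e^{-\kappa_0^2/2}$ wherever $d\ge d_0/2$. Define $k(d)$ by
$$k(d)^3=\kappa_0^3+(1-2\delta)\tfrac{3\pi}2(d-d_0)_+ .$$
Suppose that the maximum of $|h|e^{k(d)^2/2}$ over $d\ge d_0/2$ exceeds $1$, and is attained at $y_0$. Write $|h(y_0)|=e^{-\kappa^2/2}$. At this point $d>d_0$, $\kappa_0\le\kappa<k(d)$ and $d\ge\kappa^3/5$.

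Since $(k^2/2)'\le(1-2\delta)\pi/(2k)$, the point $y_0$ contradicts Lemma 5 with $b=(1-\delta)\pi$. So the maximum is at most $1$, and $\delta$ was arbitrary. ∎

**Proposition 7.** *Let $d(t_0)\to\infty$ and $\kappa=k_*(d(t_0))$.*

1. *An interval of length $o(1/\kappa)$ containing $t_0$ has $\mu$-mass at most $(2\pi+o(1))/\kappa$. An interval $J$ within $O(\kappa)$ of $t_0$, with $|J|\to\infty$, has mass $\sim|J|$. It therefore contains at least $(1-o(1))\kappa|J|/2\pi$ atoms.*
2. *We have $u(t_0)\le e^{-(1-o(1))\kappa^2}$.*
3. *If $\max_{|t-t_0|\le30\kappa}u\ge e^{-(1+o(1))\kappa^2}$, then $[t_0,t_0+\kappa]$ contains $(1+o(1))\kappa^2/2\pi$ atoms.*

*Proof.* Let $k=(1-\delta)\kappa$, and apply Lemma 4 to
$$F(z)=\Phi(z)\Big(\frac{\sin(k(z-t_0)/2)}{k(z-t_0)/2}\Big)^2 .$$
By Proposition 6,
$$|FU|/\Lambda^2\le\exp\big(k|\tau|-\tau^2/2-\kappa^2/2+o(\kappa^2)\big)\le e^{-c_\delta\kappa^2}.$$
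So $\int F\,d\mu=(2\pi+o(1))/k$, and the first mass bound follows as $\delta\to0$. The second follows from $V*\mu=U+V*\mu_0\to1$ and Lemma 2. This proves part 1.

The subharmonic functions $\kappa^{-2}\log|u(t_0+\kappa z)|$ are locally at most $(\tau^2-1)/2+o(1)$, by (3) and Proposition 6. Apply (T3). If they tend to $-\infty$, part 2 holds and the hypothesis of part 3 fails. Otherwise, let $S$ be a subsequential limit.

Atoms are zeros of order at least two, so part 1 gives $\Delta S\ge\Delta|\tau|$. Thus $S+1-|\tau|$ is subharmonic. It is at most $(|\tau|-1)^2/2$, so the maximum principle makes it nonpositive on the strip $|\tau|\le1$. This proves part 2.

Under the hypothesis of part 3, this function vanishes at a real point, by (T3). It then vanishes on the whole strip. So $\Delta S=\Delta|\tau|$ there, which gives the matching upper bound on the number of zeros. ∎

It remains to verify the hypothesis of part 3.

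## 4. Comparison lattices

Fix $0<\eta<1/10$ and a small $\epsilon>0$. Let $k$ be large, with $k^3\le10\ell$, and put $T=k^{1+\eta}$.

Let $p_0$ be continuous and piecewise linear on $\mathbb R$, with at most four corners, bounded slopes, and $ck^3\le p_0\le k^3$. Let $p$ be its convolution with a Gaussian of standard deviation $\epsilon k$. Define
$$K=p^{1/3},\qquad\lambda=e^{-K^2},\qquad\theta'(t)=K(t)+k^2\Big(\frac{e^{-t/k}}t+\frac{e^{-(\ell-t)/k}}{\ell-t}\Big).$$
We have $K'(z)=O(k^{-2})$ when $|\tau|\le Ck+\min(\frac12\operatorname{dist}(t,\text{corners}),\,ck^3)$. The last term of $\theta'$ is smaller than every power of $1/k$ where $D\ge T/100$. Constants in this section may depend on $\eta$, $\epsilon$ and the bounds on $p_0$.

**Lemma 8.** *There are a smooth real function $\chi$ on $\{D\ge T/4\}$ and, for each real $\alpha$, a positive measure $\mu_\alpha$ on the nodes $\{\theta+\alpha\in2\pi\mathbb Z\}$, with the following properties. Write $q_\alpha$ for its output, $\rho_\alpha(t)=E_t\log(q_\alpha/q_0)$ and $\Theta=\theta+\chi$.*

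* *(a) We have $|\rho_\alpha|\le e^{-ck^2}$ everywhere, and $\rho_\alpha>0$ where $D\le T/4$.*
* *(b) If $D\ge T/4$ and $\operatorname{dist}(\Theta+\alpha,\ \pi+2\pi\mathbb Z)\ge k^{-10}$, then $\rho_\alpha\ge k^{-21}e^{-k^2}$.*
* *(c) If $D\ge T/2$ and $\Theta+\alpha\in\pi+2\pi\mathbb Z$, then $\rho_\alpha<0$.*
* *(d) We have $\chi=O(1)$ and $\chi'=O(1/k)$. Let $\Sigma$ be the part of $\{D\ge T/4\}$ at distance at least $20k$ from the corners. For every interval $J$ of length $O(k^3)$, both $\sup_\Sigma|\chi+\frac23p_0'|$ and $\int_{\Sigma\cap J}|\chi'|$ tend to $0$ as $k\to\infty$ and then $\epsilon\to0$.*

*Proof.* Put $R=k^{\eta/4}$. Call a function of $t$ a *symbol* if its $j$-th derivative is $O_j(R^{-j}\lambda)$ for every $j\ge0$. Call an error *negligible* if it is $O_N(k^{-N}\lambda)$ for every $N$. Since $\lambda(t)/\lambda(s)\le e^{C|t-s|/k}$, such bounds survive averaging against the kernels (2) and (5).

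**Step 1: harmonics.** First give each node the mass $2\pi\omega/\theta'$. By Poisson summation,
$$q_\alpha/q_0=\sum_{m\in\mathbb Z}e^{im\alpha}v_m,\qquad v_m(y)=\int e^{im\theta}\,\frac{W_t(y)}{q_0(y)}\,d\mu_0(t),\qquad v_0=1 .$$
For small $c_1$ and $0\le\tau\le\min(c_1D,3k)$, the definition of $\theta'$ gives
$$\operatorname{Im}\theta\ge c\,\tau k^2/\min(D,k),$$
with $c$ independent of $c_1$. Move the contour to $\tau=c_1\min(D,k)$. By (2) and (3), $|v_m|\le Ce^{-c_2|m|k^2}$ for all $y$.

If $D(s_y)\ge T/50$, use $\tau=\min(c_1D,2K(s_y))$ instead. For $m\ge1$, the part with $|t-s_y|\le k^{1+\eta/2}$ contributes at most $\exp(2K^2-2mK^2+o(mk^2))$. The rest contributes at most $\exp(-ck^{2+\eta}-cmk^2)$. Hence $\sum_{|m|\ge2}|v_m|$ is negligible.

**Step 2: the square of the first harmonic.** Fix $s$ with $D(s)\ge T/50$, and evaluate $K,\lambda,\sigma$ at $s$. Let $\varpi=\log(x/(1-x))$, so that $\varpi'(z)=1/\sigma(z)$. Choose $z_0$ with $\operatorname{Im}z_0=K$ and $\tilde z_0=s$. Put $\beta=\operatorname{Im}\varpi(z_0)\asymp k/\sigma$. We claim that, for complex $y$,
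$$|e^{-i\beta y}v_1(y)|\le C\sqrt\lambda\qquad\text{when }|y-nx(s)|\le R\sigma .\tag{12}$$

Write $y=y_1+ir\sigma$ with $y_1,r$ real. The normalizer $Z(y)=q_0(y)/\binom ny$ is a constant multiple of $e^{y\psi(y)+(n-y)\psi(n-y)}$. Thus $(\log Z)''=\sigma^{-2}(1+O(R/\sigma))$, and $|Z(y)|\asymp Z(y_1)e^{-r^2/2}$.

Use the contour $\tau=\min(c_1D,K+r)$. On it, $|r\sigma\operatorname{Im}\varpi|\le CR(k+|t-s|)$. So the part with $|t-s|>k^{1+\eta/2}$ again contributes $O(e^{-ck^{2+\eta}})$. On the remaining part $\varpi'=(1+O(R^{-2}))/\sigma$. Therefore, up to errors $O(1+|\tilde z-s_{y_1}|)$,
$$r\sigma\operatorname{Im}\varpi=\beta r\sigma+r^2,\qquad\operatorname{Im}\theta=K(K+r).$$
The Gaussian factor in (2) absorbs these errors. The total exponent is
$$\tfrac12(K+r)^2-K(K+r)-\beta r\sigma-r^2+\tfrac12r^2=-\tfrac12K^2-\beta r\sigma ,$$
which proves (12).

We draw two consequences. First, $E_t|v_1|^2$ is a symbol on $D\ge T/20$. Indeed, Cauchy's estimate for $v_1(y)\overline{v_1(\bar y)}$ bounds the $j$-th differences of $|v_1|^2$ by $C_j(R\sigma)^{-j}\lambda$. The $j$-th $x$-derivative of a binomial expectation is $n(n-1)\cdots(n-j+1)$ times the $\mathrm{Bin}(n-j,x)$ expectation of the $j$-th difference. Finally, $\partial_t=(\sigma/n)\partial_x$.

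Second, $E_tv_1^2$ is negligible there. To see this, expand $e^{-2i\beta y}v_1^2$ about $nx(t)$ to order $N$. The remainder has expectation $O(R^{-N}\lambda)$. Each polynomial term contributes $O(\lambda e^{-ck^2})$, because the centred binomial characteristic function is $O(e^{-c\sigma^2\beta^2})$ within distance $1/\sigma$ of $2\beta$.

**Step 3: the linear term.** Let $D(t)\ge T/20$. We have $E_tv_1=\int G(t,z')\,\omega(z')\,e^{i\theta(z')}dz'$. Move the contour to height $\min(c_1D,2K(t))$. By (5), $E_tv_1=e^{i\theta(t)}\mathcal A(t)+O(\lambda^2)$, where
$$\mathcal A(t)=\int_{|r|\le Ck}G(t,z')\,\omega(z')\,e^{i(\theta(z')-\theta(t))}\,dr,\qquad z'=t+2iK(t)+r .$$
This formula extends $\mathcal A$ holomorphically to the disc about $t$ of radius
$$\varrho(t)=c\min\big(D(t),\ k+\operatorname{dist}(t,\text{corners}),\ k^3\big).$$

On that disc, use (6) together with
$$V(w)=(4\pi)^{-1/2}e^{-w^2/4}\big(1+O(k^4/n)\big)\quad(|w|\le Ck),$$
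$$\omega(z')=\omega(t)(1+O(k/D)),\qquad\theta(z')=\theta(t+2iK)+Kr+O(|r|/k).$$
The terms $\pm iKr$ cancel, and we obtain
$$\mathcal A=\omega\exp\big(K^2+i[\theta(t+2iK)-\theta(t)]\big)\,(1+O(k^{-\eta})).$$
The square bracket is $2iK^2+O(1)$. Hence $\log(\mathcal A/\omega\lambda)$ has a bounded holomorphic branch, given by this formula. Let $\chi$ be its imaginary part on the real axis. Then $|\mathcal A|\asymp\lambda$ is a symbol, $\chi=O(1)$ and $\chi'=O(1/k)$.

Now let $t\in\Sigma$, at distance $r_t$ from the corners. On the disc about $t$, Taylor's formula shows that the square bracket equals
$$2iK^2-\tfrac23p_0'(t)+O(k^{-2})+O\big(e^{-c(r_t/\epsilon k)^2}\big).$$
Here we used $2K^2K'=\frac23p'$ and the Gaussian decay of the difference between $p$ and its linear piece. The constants in the last term do not depend on $\epsilon$. Cauchy's estimate and $\int_J dt/\varrho=O(\log k)$ now prove (d).

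**Step 4: adjusting the masses.** Let $\mathcal Gf(t)=\int G(t,t')f(t')\,d\mu_0(t')$, so that $\mathcal G1=1$. For a symbol $f$, $\mathcal Gf$ differs negligibly from
$$\mathcal G_0f(t)=f(t)+\int_{|r|\le R}G(t,t+r)\,\omega(t+r)\,\big(f(t+r)-f(t)\big)\,dr .$$
By (6) and Cauchy's estimate, $R(1-\mathcal G_0)$ maps symbols to symbols, shrinking their domain by $R$. Put
$$F_0=E_t|v_1|^2+2(1-k^{-30})|\mathcal A| .$$
Let $f$ be $\sum_{0\le j\le200/\eta}(1-\mathcal G_0)^jF_0$, smoothly cut off so that it vanishes for $D\le T/10$ and is unchanged for $D\ge T/8$. Then $f$ is a symbol, and $\mathcal Gf=F_0+O(k^{-40}\lambda)$ on $D\ge T/4$.

Multiply the node masses by $1+f>0$. This adds $\int fW_t\,d\mu_0/q_0=O(\lambda)$ to $q_\alpha/q_0$, together with oscillatory terms. Those terms are negligible by repeated integration by parts: $\theta'\asymp k$ on the support of $f$, and all $t$-derivatives of $W_t/q_0$ satisfy Gaussian bounds by (2) and (3).

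Expand the logarithm to second order and use Steps 1–3. On $D\ge T/4$,
$$\rho_\alpha=2|\mathcal A|\cos(\Theta+\alpha)-E_t|v_1|^2+\mathcal Gf+O(k^{-40}\lambda),$$
and so
$$\rho_\alpha=2|\mathcal A|\,\big(1+\cos(\Theta+\alpha)-k^{-30}+O(k^{-40})\big).$$
This gives (b) and (c).

After decreasing $c_2$, we also have $|q_\alpha/q_0-1|\le Ce^{-c_2k^2}$ for all $y$. Finally, multiply the masses in $D\le T/3$ by $1+ke^{-c_2k^2}$. This increases $\rho_\alpha$ everywhere and makes it positive on $D\le T/4$. On $D\ge T/2$ it changes $\rho_\alpha$ by only $O(e^{-cT^2})$. So (a) holds, and (b) and (c) are preserved. ∎

## 5. Counting sign changes

We first record crude facts near $t=0$. The same facts hold near $t=\ell$.

**Lemma 9.** *There is $c_0>0$ such that no atom lies in $(t_-,2c_0)$. For $2\le S\le\ell/2$, the interval $[0,S]$ contains $O(S^2)$ atoms. If also $t_-\le S$, then every interval $J\subset[c_0,S]$ of length $l\le c_0$ satisfies*
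$$\max_J|u|\ge\exp(-CS^2\log(S/l)).$$

*Proof.* Assume $t_-\le S$ and put $X=nx$. With $Y''\sim\mathrm{Bin}(n-2,x)$,
$$H(X):=\frac{x(1-x)}n\,\partial_x^2u=(n-1)x(1-x)\,\mathbb E\big[g(Y''+2)-2g(Y''+1)+g(Y'')\big]-(1-x)^n-x^n .$$
This polynomial has $H(0)=-1$. By Lemma 2, $|H(X)|\le CS^4e^{C|X|}$ on $\mathbb C$.

Interior atoms have $H\ge0$, so taking $S=2$ gives the first claim. The second follows from (T2) and Rolle's theorem. For the third, (T2) bounds $\max|H|$ from below on the middle third of $J$. On the disc with diameter $J$ we have $|u|\le CS^4$. Then (T1) and Cauchy's estimate transfer the lower bound from $H$ to $u$. ∎

Say that $\mathbf R(k)$ holds if every interval $J\subset I\cap\{c_0\le D\le k^{1+\eta}\}$ of length $k^{-100}$ satisfies $\max_Ju\ge\exp(-k^{2-\eta})$.

**Proposition 10.** *Fix $0<\delta\le1/2$. Let $k$ be large and assume $\mathbf R(k)$. Let $D(t_0)\ge T=k^{1+\eta}$ and $d(t_0)\ge30k$. Suppose that either*
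$$\text{(A)}\ \ k^3=10L\qquad\text{or}\qquad\text{(B)}\ \ (1+\delta)\,k_*(d(t_0))\le k\le(1-\delta)\,k_*(L/2).$$
*Then $\max_{|t-t_0|\le20k}u\ge k^{-22}e^{-k^2}$.*

*Proof.* Suppose not. By reflection, assume that $t_0$ lies in the left half of $I$.

**The profile.** Let $p_0$ rise with slope $a_1$ to the value $k^3$ at $t_0$, stay constant until a point $t_1$, and then fall with slope $-a_2$. Make it constant on each side outside $[t_--k^2,t_++k^2]$.

* In case (A), take $t_1=t_0$, $a_1=a_2=2\pi$ and $I_0=\emptyset$.
* In case (B), take $a_1=(1+\delta)\frac{3\pi}2$ and $a_2=(1-\frac\delta2)\frac{3\pi}2$. Choose $t_1$ in the right half of $I$ with $k_*(d(t_1))^3=(1+\frac\delta4)k^3$. Put $I_0=\{t\in I:k_*(d(t))^3\ge(1+\frac\delta8)k^3\}$.

In both cases $p_0\ge ck^3$, the set $I\setminus I_0$ has length $O(k^3)$, and
$$a_1+a_2>3\pi .\tag{13}$$
Apply Lemma 8. Let $\xi_-$ and $\xi_+$ be the first and last atoms in $\{D\ge T/2\}$. Put
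$$\Omega=(\operatorname{supp}\mu\cap[\xi_-,\xi_+])\ \cup\ [t_0-20k,t_0+20k]\ \cup\ I_0 .$$
Gaps between atoms are bounded by Lemma 2, so $\Omega\subset[\xi_-,\xi_+]$. The points $\xi_\pm$ and all bounded gaps of $\Omega$ lie in $\Sigma$. By our assumption and Proposition 7(2),
$$u\le k^{-22}e^{-k^2}\quad\text{on }\Omega .\tag{14}$$

**Positive runs.** The number of *positive runs* of a function, sequence or signed measure is the largest number of plus signs in a strict alternating pattern $+,-,\dots,-,+$. We claim that
$$u-\rho_\alpha=E_t\log(q/q_\alpha)-B$$
has no more positive runs than $\mu-\mu_\alpha$.

By (T4), this is true of the sequence $\log(q/q_\alpha)$, which has the signs of $q-q_\alpha$. That sequence is the list of Bernstein coefficients of $E_t\log(q/q_\alpha)$. Raise the degree one step at a time, and at degree $j$ subtract the $j$-th term of $B$. Degree elevation takes convex combinations of neighbouring coefficients. The subtraction lowers only the first and last coefficients. Neither operation creates a positive run. The coefficient polygons converge uniformly to $u-\rho_\alpha$, which proves the claim.

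**A random phase.** Take $\alpha$ uniform on $[0,2\pi]$, and put $\varepsilon=k^{-10}$. Call a gap between atoms *outer* if it lies outside $[\xi_-,\xi_+]$. Outer gaps lie in $\{D\le T\}$. Call an outer gap *long* if its length is at least $k^{-100}$, and let $M_0$ be the number of long gaps.

By Lemma 9, the following hold with probability $1-O(T^2k^{-10})=1-O(k^{-7})$.

* No node is an atom, and no node lies in an outer gap that is not long.
* At $\xi_\pm$ and at every atom with $T/4\le D\le T$, the phase $\Theta+\alpha$ is at distance at least $\varepsilon$ from $\pi+2\pi\mathbb Z$.

Let $M$ be the number of intervals $[2\pi j,2\pi(j+1))$ that meet $\theta(\Omega)+\alpha$. Let $M'$ be the number of intervals $[2\pi j-\pi+\varepsilon,\,2\pi j+\pi-\varepsilon]$ that meet $\Theta(\Omega)+\alpha$.

On the event above, $\mu-\mu_\alpha$ has at most $M_0+M$ positive runs. On the other hand, $u-\rho_\alpha$ is negative at both ends of each long gap. It is positive somewhere inside, by $\mathbf R(k)$ and Lemma 8(a). By (14) and Lemma 8(b), it is negative at $M'$ points of $\Omega$, one for each interval counted by $M'$. By (7) and Lemma 8(c), it is positive somewhere between any two of these. So it has at least $M_0+M'-1$ positive runs.

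Therefore $M'-M\le1$ on the event. Also $|M'-M|=O(k^4)$ always, since $\chi$ is bounded and $|I\setminus I_0|=O(k^3)$. Hence
$$\mathbb E(M'-M)\le1+o(1).\tag{15}$$

Both expectations can be computed exactly. Summing the increments over the bounded gaps of $\Omega$,
$$2\pi\,\mathbb EM=2\pi+\theta(\xi_+)-\theta(\xi_-)-\sum(\Delta\theta-2\pi)_+ ,$$
$$2\pi\,\mathbb EM'=2\pi-2\varepsilon+\Theta(\xi_+)-\Theta(\xi_-)-\sum(\Delta\Theta-2\pi+2\varepsilon)_+ .$$
Only $O(k^4)$ summands are nonzero. Thus
$$2\pi\,\mathbb E(M'-M)\ge\chi(\xi_+)-\chi(\xi_-)-\sum|\Delta\chi|-O(k^{-6}).$$
By Lemma 8(d), the right side tends to $\frac23(a_1+a_2)$ as $k\to\infty$ and then $\epsilon\to0$. By (13), this exceeds $2\pi$, contradicting (15). ∎

## 6. The singular endpoints

We establish $\mathbf R(k)$ by induction on scales. The induction starts from a limiting Poisson problem.

**Lemma 11.** *Suppose that $L\to\infty$ and $t_-$ is bounded. After passing to a subsequence, there are $\eta\in(0,1/10)$ and arbitrarily large fixed $k$ for which the part of $\mathbf R(k)$ near $t=0$ eventually holds.*

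*Proof.* Use the variable $X=nx$, which tends to $t^2/4$. By Lemma 2, we may pass to a vague limit of $\mu$ and a pointwise limit of $g$. Then $u$ converges locally uniformly. We keep the same letters for the limits.

Now $E_X$ is Poisson expectation, $\mu_0=w(X)dX$ and $q_0=a$. The sequence $g$ is bounded, and it is $O(e^{-cy^{1/3}})$ by Proposition 6. Put
$$P(X)=E_Xg,\qquad\mathcal E(y)=g(y)\,(q(y)-q_0(y))\asymp g(y)^2/\sqrt{1+y} .$$
The function $P$ is entire, with $|P(X)|\le Ce^{|X|-\operatorname{Re}X}$. We have $u=P-B$ with $0\le B\le e^{-X}$, and (7) holds on a half-line. The normalization $H(0)=-1$ from Lemma 9 persists. So $u\not\equiv0$ and $\mu$ is discrete.

Write $\int X^mP\,d\mu_0=\int X^mB\,d\mu-\int X^mP\,d\nu$, and expand $P$ in the last integral. Since $P\ge0$ outside a bounded interval, for every integer $m\ge0$,
$$\int X^m|P|\,d\mu_0\le C\sum_y|g(y)g(y+m)|\frac{(y+m)!}{y!}+C\,m!\,.\tag{16}$$
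For large $X$ we also have
$$|P(X)|\le X^C\int_X^{X+1}|P|\,d\mu_0+e^{-2X}.\tag{17}$$
To see this, note that $P$ is bounded on the disc of radius $\sqrt X$ about $X$. Replace $P$ by its Taylor polynomial of degree $\lceil X\rceil$. On a unit interval, the maximum of a polynomial of degree $N\ge1$ is at most $CN^2$ times its $L^1$ norm.

**Step 1: $g$ does not decay exponentially.** Let $r=\limsup|g(y)|^{1/y}$. For $0<\zeta<1$,
$$\sum_y\zeta^y\mathcal E(y)=\int e^{(\zeta-1)X}P(\zeta X)\,d\nu(X).\tag{18}$$

Suppose $0<r<1$. By (16) and (17), $P(X)=O(e^{-bX})$ on the positive axis for every $b<\min(1,(1-r^2)/r)$. Choose such a $b$ with $b>1-r^2$. By the Phragmén–Lindelöf principle, the right side of (18) is holomorphic near $(0,1/(1-b))$. The left side has nonnegative coefficients and radius of convergence $r^{-2}<1/(1-b)$. This contradicts Pringsheim's theorem.

Suppose $r=0$. Then (16) with $m=\lfloor X\rfloor$ and (17) give $|P(X)|\le C(1+X)^Ce^{-X}$. Now (18) holds for all $\zeta>0$ and grows only polynomially. So $q(y)=q_0(y)$ for all $y$ from some $y_0$ on. The measure $X^{y_0}e^{-X}d\nu$ has exponential tails and all moments zero, so it vanishes. This is impossible, because $\mu$ is discrete and $w>0$.

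Hence $r=1$.

**Step 2: for some $\gamma'<1$, $g(y)^2>\exp(-y^{\gamma'})$ infinitely often.** Choose $\vartheta>0$ small. Then choose $\gamma\in(3/4,1)$ close to $1$ in terms of $\vartheta$. Suppose the claim fails for $\gamma'=(1+\gamma)/2$.

For large $A$, put $\varphi(y)=Ay^\gamma$. Let $\mathcal M=\max_yg(y)^2e^{\varphi(y)}$ be attained at $Y$, and put $b=\varphi'(Y)$. By Step 1, $Y\to\infty$ and $\mathcal M\ge1$ as $A\to\infty$.

If $b$ stayed bounded below, then $\log\mathcal M\le CA^{1/(1-\gamma)}$ for all large $A$. Taking $A=cy^{1-\gamma}$ with $c$ small would give exponential decay of $g$. So $b\to0$ along some sequence of $A$, to which we restrict. Since $b^2Y\ge c\sqrt Y$, powers of $Y$ are $e^{o(b^2Y)}$.

We first show that
$$|P(X)|\le\mathcal M\,e^{-\varphi(X)+o(b^2Y)}\qquad(\vartheta Y/40\le X\le40Y/\vartheta).\tag{19}$$
Use (16) with $m=\lfloor\gamma\varphi(X)\rfloor=O(bY)$. Put $Z=y+(m+1)/2$, so that $(y+m)!/y!\le Z^m$.

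For $y\ge\vartheta Y/400$, we have $\frac12(\varphi(y)+\varphi(y+m))\ge\varphi(Z)-O(1+b^3Y)$. The function $Z^me^{-\varphi(Z)}$ is at most $CX^me^{-\varphi(X)}$, and it decays rapidly beyond $CY$. The terms with smaller $y$, and the term $m!$, are each $O((X/9)^m)=O(X^me^{-\varphi(X)})$. Summing and applying (17) proves (19).

Now put $\varepsilon=\vartheta b/Y$ and $\Psi(y)=\exp\big(b(y-Y)-\varepsilon(y-Y)^2/2\big)$. For $X>0$, define $y_0$ and $b_0$ by $y_0=Xe^{b_0}$ and $b_0=b-\varepsilon(y_0-Y)$. Exponential tilting gives
$$E_X(\Psi g)=\Psi(y_0)\,e^{-y_0(b_0-1+e^{-b_0})}\;\mathbb E_\xi\,E_{y_0}\big[e^{i\xi(y-y_0)}g\big],\qquad\xi\sim N(0,\varepsilon).\tag{20}$$
The inner expectation has modulus at most $\min(C,|P(y_0e^{i\xi})|)$.

Suppose that $\vartheta Y/20\le y_0\le20Y/\vartheta$. By the choice of $\gamma$, on this range $\varphi(y_0)\le2by_0$ and $|\varphi''|\le\varepsilon/2$. Apply (T1) and (19) to $Pe^\varphi/\mathcal M$ on the disc of radius $\sqrt b\,y_0$ about $y_0$. This bounds the inner expectation by
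$$\mathcal M\exp\big(-\varphi(y_0)+C_1\sqrt b\,y_0|\xi|+o(b^2Y)\big),$$
where $C_1$ is an absolute constant. For $|\xi|\ge\sqrt b/2$, the same bound follows from the trivial one. So (20) gives
$$|E_X(\Psi g)|\le g(Y)^2\exp\Big(-\frac{\varepsilon(y_0-Y)^2}4-y_0(b_0-1+e^{-b_0})+\frac{C_1^2\vartheta b^2y_0^2}{2Y}+o(b^2Y)\Big).$$
This is at most $g(Y)^2e^{-b^2Y/4}$. When $|y_0-Y|\ge Y/10$, the first term in the exponent suffices, since $b\to0$. Otherwise the second term suffices, since $\vartheta$ is small.

For $y_0$ outside that range, $\Psi(y_0)\le e^{-(1+\vartheta/4)bY}$, while $g(Y)^2\ge e^{-bY/\gamma}$. So the same bound holds. For $X\ge Y^2$, the Poisson tail gives the stronger bound $Ce^{-cX}$. Therefore
$$\mathcal E(Y)\le\sum_y\Psi\mathcal E=\int E_X(\Psi g)\,d\nu\le CY^2g(Y)^2e^{-b^2Y/4}.$$
This contradicts $\mathcal E(Y)\asymp g(Y)^2/\sqrt Y$.

**Step 3: from $g$ to $u$.** Choose $\eta\in(0,1/10)$ with $1-2\eta>\gamma'$. Take a large $Y$ from Step 2. Put $T=\sqrt Y=k^{1+\eta}$ and $S=T^{1-2\eta}$. We work in the variable $t=2\sqrt X$, in which $|P|\le Ce^{\tau^2/2}$. We claim that
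$$\max_{|t-t_0|\le S}|P|\ge e^{-S^2}\qquad(10S\le t_0\le T).\tag{21}$$

Suppose this fails at $t_0$. By (T1), $|P(Xe^{i\xi})|\le e^{-S^2/2}$ for $|t-t_0|\le S/4$ and $|\xi|\le cS/t_0$. Average over $\xi\sim N(0,t_0^{-2})$, as in (20). For these $t$ and every real $y'$,
$$\big|E_X\big[g\,e^{-(y-y')^2/2t_0^2}\big]\big|\le e^{-cS^2}.$$

Let $\Psi$ now be the normal distribution function with mean $t_0^2/4$ and variance $t_0^2$. Integrate the last bound over $t_0^2/4\le y'\le t_0^2$, and use the Poisson tail for larger $y'$. This gives $|E_X(\Psi g)|\le e^{-cS^2}$ for $|t-t_0|\le S/4$.

To the left of this window, $E_X(\Psi g)=O(e^{-c(t-t_0)^2})$. To the right, it equals $P+O(e^{-c(t-t_0)^2})$. By (7), the integral of $P\,d\nu$ over the right part is at most that of $B\,d\mu$, which is $O(e^{-cS^2})$. Hence $\sum\Psi\mathcal E\le e^{-cS^2}$. Since $S^2=Y^{1-2\eta}$, this contradicts the size of $\mathcal E(Y)$. So (21) holds.

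The term $B$ is negligible in (21). By (T2), every interval $J\subset[10S,T]$ of length $k^{-100}$ has $\max_J|u|\ge\exp(-CS^2\log k)$. For $J\subset[c_0,11S]$, Lemma 9 gives the same bound. Finally $S^2\log k=o(k^{2-\eta})$, and locally uniform convergence of $u$ completes the proof. ∎

**Lemma 12.** *Under the hypotheses of the Theorem, every subsequence has a further subsequence, and constants $\eta$ and $k_0$, such that eventually $\mathbf R(k)$ holds for all $k_0\le k\le(10L)^{1/3}$.*

*Proof.* We first obtain $\mathbf R(k_1)$ for one arbitrarily large fixed $k_1$. Near $t=0$ it is vacuous if $t_-\to\infty$, and otherwise Lemma 11 applies along a subsequence. Near $t=\ell$ it is vacuous if $n(1-x_+)\to\infty$. If $x_-+x_+=1$, it follows by symmetry, since the optimal output is unique.

Now assume $\mathbf R(k)$ for some $k_1\le k\le k_*(L/2)/2$, and let $k^{3/2}\le k'\le k^{5/2}$. Let $J$ be an interval as in $\mathbf R(k')$.

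If $J$ meets $\{D\le2k^{1+\eta}\}$, Lemma 9 gives $\max_Ju\ge\exp(-Ck^{2.2}\log k)$.

Otherwise, note that $d\le D\le k^{2.75}$ on $J$. So Proposition 10(B), with $\delta=1/2$, applies at a point within $40k$ of $J$. On discs of radius $O(k)$ about that point, $|u|\le e^{Ck^2}$ by (3) and Lemma 2. Then (T2) gives $\max_Ju\ge\exp(-Ck^2\log k)$.

In both cases the bound exceeds $\exp(-k'^{\,2-\eta})$, so $\mathbf R(k')$ holds. Iterating covers the stated range, with $k_0=k_1^{3/2}$. ∎

## 7. Proofs of the Theorem and the Corollary

**Proof of the Theorem.** It suffices to work along a subsequence given by Lemma 12. Fix a small $\delta_1>0$.

Suppose $\delta_1L\le d(t_0)\le(\frac12-\delta_1)L$, and put $\kappa=k_*(d(t_0))$. Apply Proposition 10(B) with $k=(1+\delta)\kappa$, and let $\delta\to0$ slowly. This verifies the hypothesis of Proposition 7(3). So $[t_0,t_0+\kappa]$ contains $(1+o(1))\kappa^2/2\pi$ atoms. The estimate is uniform in this range, because the sequence of points $t_0$ was arbitrary. The local density of atoms is therefore $(1+o(1))\,k_*(d(t))/2\pi$.

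For the rest of $I$, take $k=(10L)^{1/3}$. By Proposition 10(A) and (T2), each interval of length $k$ in $I\cap\{D\ge2k^{1+\eta}\}$ contains $O(k^2)$ atoms. By Lemma 9, the set $\{D\le2k^{1+\eta}\}$ contains $O(k^{2+2\eta})=o(L^{4/3})$ atoms. So the omitted part of $I$ contains at most $(C\delta_1+o(1))L^{4/3}$ atoms.

Letting $\delta_1\to0$ proves the weak limit. Its total mass is
$$\frac1\pi\int_0^{1/2}\Big(\frac{3\pi r}2\Big)^{1/3}dr=c_* .\qquad∎$$

**Proof of the Corollary.** For fixed $A$ and $\lambda$, the optimal Poisson input is finitely supported [18]. It is unique, because the optimal output is unique and a Poisson mixture determines its mixing law.

Consider the binomial channels with inputs in $[\lambda/n,(A+\lambda)/n]$. As $n\to\infty$, their transition probabilities converge uniformly to the Poisson ones, with uniformly exponential tails. So the mutual informations converge uniformly over input laws, and the optimal inputs converge weakly in the variable $X=nx$.

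Along a sequence with $L\to\infty$, surround the Poisson atoms by disjoint intervals of Fisher length at most $1/L$. For each term of the sequence, choose $n$ so large that the Theorem applies to the resulting binomial channels and the binomial mass of each interval is $1+o(1)$ times its Poisson mass.

Each interval then contains a binomial atom, so $N^*\le(c_*+o(1))L^{4/3}$.

By Lemma 2 and Proposition 7(1), the binomial inputs are asymptotically uniform in Fisher length, and hence so are the Poisson inputs. The same proposition shows that a Poisson atom at distance $d\ge\delta_1L$ from the ends has probability at most $(2\pi+o(1))/(L\,k_*(d))$. Summing over the atoms and letting $\delta_1\to0$ gives $N^*\ge(c_*-o(1))L^{4/3}$. ∎
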